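\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Generic border subrank]{Border subrank via Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biaggi-Chang-Draisma-Rupniewski
that the generic border subrank in $(K^n)^{\otimes d}$ is
$\cO(n^{1/(d-1)})$, over any algebraically closed field $K$. Gaussian
elimination shows that a tensor of border subrank at least $ds$ has, in
suitable bases, an $s \times \cdots \times s$ block of zeros. One
dimension count then gives the theorem, with a smaller constant.
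\end{abstract}

\maketitle

\section{Introduction and main theorem} \label{sec:Intro}

\subsection*{Introduction}

In his work on fast matrix multiplication, Strassen \cite{Strassen87}
measured a tensor by the size of the largest diagonal tensor that can be
extracted from it. Exact extraction leads to the {\em subrank}, and
extraction up to an arbitrarily small error leads to the {\em border
subrank}. For recent computations of the latter on structured tensors,
see \cite{CGZ26}.

On a general tensor of order $d \geq 3$ and side length $n$, both
numbers are much smaller than $n$. Derksen, Makam and Zuiddam
\cite{DMZ24} proved that the subrank is $\Theta(n^{1/(d-1)})$. Biaggi,
Chang, Draisma and Rupniewski \cite{BCDR24} then proved that
approximation does not change this growth rate. Their proof rests on a
generalisation of the Hilbert-Mumford criterion, and so does the recent
analogue for symmetric tensors \cite{BDNS26}. The purpose of this note
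is to derive the theorem of \cite{BCDR24} by row reduction instead.

\subsection*{(Border) subrank}

Let $K$ be an algebraically closed field of any characteristic, let $d
\geq 2$, and write $[r]:=\{1,\ldots,r\}$. We view a tensor $T$ in
$V:=K^{n_1} \otimes \cdots \otimes K^{n_d}$ as a multilinear form on
$K^{n_1} \times \cdots \times K^{n_d}$. Every choice of vectors $u_{ij}
\in K^{n_i}$, for $i \in [d]$ and $j \in [r]$, gives a {\em restriction}
\begin{equation} \label{eq:Restriction}
\bigl(T(u_{1j_1},\ldots,u_{dj_d})\bigr)_{j_1,\ldots,j_d \in [r]}
\in (K^r)^{\otimes d}
\end{equation}
of $T$. The {\em unit tensor} $I_r \in (K^r)^{\otimes d}$ has entries
$1$ where $j_1=\cdots=j_d$ and $0$ elsewhere. The {\em subrank} of $T$
is the largest $r$ such that $I_r$ is a restriction of $T$. The {\em
border subrank} is the largest $r$ such that $I_r$ is in the Zariski
closure of the set of restrictions. Both are at most $\min_i n_i$.

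\subsection*{Generic subrank}

On a dense open subset of $V$ the subrank takes a constant value
$Q(n_1,\ldots,n_d)$. Completing the work of \cite{DMZ24}, Pielasa,
\v{S}afr\'anek and Shatsila \cite{PSS24} showed that, for $d \geq 3$,
\begin{equation} \label{eq:Q}
Q(n_1,\ldots,n_d)=\min\Bigl\{n_1,\ldots,n_d,
\bigl\lfloor (n_1+\cdots+n_d-d+1)^{1/(d-1)} \bigr\rfloor\Bigr\}.
\end{equation}
We need this formula only for Corollary~\ref{cor:Compare}.

\subsection*{Generic border subrank}

Let $X_{\geq r} \subseteq V$ be the set of tensors of border subrank at
least $r$. The {\em generic border subrank} is the largest $r$ for which
$X_{\geq r}$ is dense. It bounds the border subrank on the dense open
set $V \setminus \overline{X_{\geq r+1}}$. (This definition agrees with
that of \cite{BCDR24}, where the sets $X_{\geq r}$ are shown to be
constructible. Our proofs do not use constructibility.) We prove
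\cite[Theorem 2]{BCDR24} in the following explicit form.

\begin{thm}[Main Theorem] \label{thm:Main}
For all $n \geq 1$, the generic border subrank in $(K^n)^{\otimes d}$ is
less than $d\,(dn)^{1/(d-1)}+d$. In particular, for fixed $d$ it is
$\cO(n^{1/(d-1)})$.
\end{thm}

For $d=3$ the leading term is $\sqrt{27n}$, where the proof in
\cite{BCDR24} gives $\sqrt{135n}$. We deduce the Main Theorem from a
dimension bound that holds in every format.

\begin{thm} \label{thm:Formula}
Let $0 \leq r \leq \min_i n_i$ and $s:=\lfloor r/d \rfloor$. Then
\[ \dim \overline{X_{\geq r}} \leq n_1 \cdots n_d - s^d +
\sum_{i=1}^d s(n_i-s). \]
\end{thm}

This strengthens \cite[Theorem 3]{BCDR24}, in which the sum is doubled
and a further nonnegative term is added. The improvement allows a direct
comparison with \eqref{eq:Q}.

\begin{cor} \label{cor:Compare}
Let $d \geq 3$ and $Q:=Q(n_1,\ldots,n_d)$. Then the generic border
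subrank in $V$ lies between $Q$ and $dQ+d-1$.
\end{cor}

\subsection*{Proof sketch}

Suppose that $T$ has border subrank at least $ds$. As we recall in
\S\ref{sec:Curve}, there are vectors $u_{ij}$ of Laurent series in $t$
for which \eqref{eq:Restriction} equals $I_{ds}$ modulo $t$. For any
partition of $[ds]$ into sets $J_1,\ldots,J_d$ of size $s$, the unit
tensor is zero on $J_1 \times \cdots \times J_d$. In \S\ref{sec:Block}
we choose the partition so that this block of zeros is inherited by $T$:
each factor in turn performs $s$ steps of Gaussian elimination on the
indices not yet taken, always pivoting on an entry of lowest order in
$t$. In \S\ref{sec:Proof} we observe that a block of zeros imposes $s^d$
conditions, while its position depends on only $\sum_i s(n_i-s)$
parameters.

Laurent series, a cube of side $\lfloor r/d \rfloor$, and a count over
Grassmannians all occur already in \cite{BCDR24}, and our pivoting rule
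is that of the Smith normal form algorithm used there. In that paper the
cube is found from the generalised Hilbert-Mumford criterion and the
slice rank of $I_r$, and $T$ need not vanish on it. The weight-zero part
of $T$ therefore requires a second dimension estimate, which uses
parabolic subgroups and conjugacy of maximal tori. The estimates for
countably many weight vectors are then combined over an uncountable
field. What is new here is the use of disjoint sets of pivots, which
makes $T$ vanish on the whole cube. The criterion, the slice rank, the
second estimate and the countable union are then no longer needed.

\section{Curve selection} \label{sec:Curve}

Set $R:=K[[t]]$ and $F:=K((t))$. We write $O(t)$ for a scalar, vector or
tensor with all entries in $tR$, and we extend $T$ to an $F$-multilinear
form. The following classical fact is also the starting point of
\cite{BCDR24}. For $d=3$ it is the equivalence of the two usual
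definitions of degeneration; see \cite{Strassen87} and \cite[Theorem
20.24]{BCS97}. We include the standard proof for general $d$.

\begin{lm} \label{lm:Curve}
If $T$ has border subrank at least $r \geq 1$, then there are vectors
$u_{ij} \in F^{n_i}$, for $i \in [d]$ and $j \in [r]$, such that
\begin{equation} \label{eq:Unit}
\bigl(T(u_{1j_1},\ldots,u_{dj_d})\bigr)_{j_1,\ldots,j_d \in [r]}
= I_r + O(t).
\end{equation}
For each $i$, the vectors $u_{i1},\ldots,u_{ir}$ are linearly
independent over $F$.
\end{lm}

\begin{proof}
Since surplus vectors can be discarded, we may assume that the border
subrank is $r$. Regard \eqref{eq:Restriction} as a polynomial map $K^N
\to (K^r)^{\otimes d}$, and let $\Gamma$ be the closure of its graph in
$\PP^N \times (K^r)^{\otimes d}$. The projection to the second factor is
closed, so some $p \in \Gamma$ maps to $I_r$. Any two points of an
irreducible variety lie on an irreducible curve \cite[\S6]{Mumford70}.
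Hence some irreducible curve in $\Gamma$ passes through $p$ and meets
the graph, which is open in $\Gamma$. Expanding the coordinates of $K^N$
in a local parameter $t$ at a point above $p$ on the normalisation of
this curve gives \eqref{eq:Unit}.

By \eqref{eq:Unit}, the $F$-linear map $x \mapsto
(T(x,u_{2k},\ldots,u_{dk}))_{k \in [r]}$ sends $u_{11},\ldots,u_{1r}$ to
the rows of a matrix with determinant $1+O(t)$. So these vectors are
independent, and likewise for the other $i$.
\end{proof}

\section{A block of zeros} \label{sec:Block}

\begin{prop} \label{prop:Block}
If $T \in V$ has border subrank at least $ds$, then there are
$s$-dimensional subspaces $U_i \subseteq K^{n_i}$ such that $T$ vanishes
on $U_1 \times \cdots \times U_d$.
\end{prop}

A nonzero vector $w \in F^n$ can be written uniquely as $t^{\ord
w}(\overline{w}+O(t))$, with {\em order} $\ord w \in \ZZ$ and {\em
leading vector} $\overline{w} \in K^n \setminus \{0\}$. We set $\ord
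0:=\infty$. As $T$ has entries in $K$, nonzero vectors $w_i \in F^{n_i}$
satisfy
\begin{equation} \label{eq:Leading}
T(w_1,\ldots,w_d)=t^{\ord w_1+\cdots+\ord w_d}
\bigl(T(\overline{w}_1,\ldots,\overline{w}_d)+O(t)\bigr).
\end{equation}
The next lemma records the result of $s$ steps of Gaussian elimination.

\begin{lm} \label{lm:Gauss}
Let $(u_j)_{j \in A}$ be linearly independent vectors in $F^n$ and let
$s \leq |A|$. Then there are a set $J \subseteq A$ of size $s$ and
nonzero vectors $(w_j)_{j \in A}$ such that
\begin{enumerate}
\item[(a)] $w_j \in u_j + \sum_{k \in J \setminus \{j\}} R\,u_k$ for all
$j \in A$;
\item[(b)] $\ord w_j \leq \ord w_k$ for all $j \in J$ and $k \in A
\setminus J$; and
\item[(c)] the leading vectors $\overline{w}_j$, $j \in J$, are linearly
independent over $K$.
\end{enumerate}
\end{lm}

\begin{proof}
Start with $J=\emptyset$ and $w_j=u_j$, and repeat the following step
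$s$ times. Among all entries of the $w_k$ with $k \notin J$, pick one of
minimal order, say the $c$-th entry of $w_j$. Add $j$ to $J$. From each
$w_k$ with $k$ still outside $J$, subtract the multiple of $w_j$ that
makes its $c$-th entry zero.

By minimality, the multipliers lie in $R$ and the new $w_k$ have order
at least $\ord w_j$. So each step preserves (a) and (b). By (a) and
independence, no vector becomes zero. Finally, $\overline{w}_j$ is
nonzero in position $c$, where all vectors picked later are zero. This
gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Block}]
We may assume $s \geq 1$. Take $u_{ij}$ as in Lemma~\ref{lm:Curve}, with
$r=ds$. For $i=1,\ldots,d$ in turn, apply Lemma~\ref{lm:Gauss} to the
vectors $u_{ij}$ with
\[ j \in A_i:=[ds] \setminus (J_1 \cup \cdots \cup J_{i-1}), \]
obtaining a set $J_i \subseteq A_i$ of size $s$ and vectors $w_{ij}$, $j
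\in A_i$. Let $U_i$ be the span of the $\overline{w}_{ij}$ with $j \in
J_i$. It has dimension $s$ by (c). We fix $(j_1,\ldots,j_d) \in J_1
\times \cdots \times J_d$ and show that
$T(\overline{w}_{1j_1},\ldots,\overline{w}_{dj_d})=0$.

Choose $m \in J_d$ with $\ord w_{dm}$ maximal. For $i<d$ we have $m \in
A_i \setminus J_i$. So (b) and the choice of $m$ give
\begin{equation} \label{eq:Orders}
\ord w_{ij_i} \leq \ord w_{im} \quad \text{for all } i \in [d].
\end{equation}
The sets $J_i$ have no common element, and the sets $J_i \cup \{m\}$
have only $m$ in common. Expanding by (a) and using \eqref{eq:Unit}, we
therefore get
\[ T(w_{1j_1},\ldots,w_{dj_d})=O(t) \quad \text{and} \quad
T(w_{1m},\ldots,w_{dm})=1+O(t). \]
By \eqref{eq:Leading}, the second equation forces $\sum_i \ord w_{im}
\leq 0$. Hence $a:=\sum_i \ord w_{ij_i} \leq 0$ by \eqref{eq:Orders}.
Again by \eqref{eq:Leading}, the scalar
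$T(\overline{w}_{1j_1},\ldots,\overline{w}_{dj_d})$ is the coefficient
of $t^a$ in $T(w_{1j_1},\ldots,w_{dj_d})$, and this coefficient is zero
by the first equation.
\end{proof}

The idea that a diagonal entry survives when few indices are eliminated
is familiar from Tao's computation of the slice rank of $I_r$
\cite{Tao16}. The following example, which is not used later, shows that
the factor $d$ in the proposition cannot be replaced by a smaller
constant.

\begin{ex} \label{ex:Sharp}
Let $d \geq 3$ and $n=ds$, and partition $[n]$ into sets
$J_1,\ldots,J_d$ of size $s$. Let $T=I_n+T'$, where $T'$ is general
among the tensors supported on $\prod_i ([n] \setminus J_i)$. In terms
of the standard basis, set $u_{ij}:=t^{1-d}e_j$ for $j \in J_i$ and
$u_{ij}:=te_j$ otherwise. Then \eqref{eq:Unit} holds with $r=n$, so $T$
has border subrank $n$. The elimination picks exactly the sets $J_i$.

Now suppose that $T$ vanishes on a product of $(s+k)$-dimensional
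subspaces $U_i$. The projection of $U_i$ to the coordinates outside
$J_i$ has dimension at least $k$. So for fixed $U_1,\ldots,U_d$, the
admissible $T'$ lie in an affine subspace of codimension at least $k^d$.
The $U_i$ depend on at most $dn^2$ parameters and $T'$ is general. Hence
$k^d \leq dn^2$, and $k=o(s)$ for $s \to \infty$.
\end{ex}

\section{Proof of the main theorem} \label{sec:Proof}

What remains is the usual incidence count for subspaces on which a form
vanishes; see \cite{CXY26} for a study of such tuples of subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:Formula}]
Consider the variety
\[ Y:=\Bigl\{(U_1,\ldots,U_d,T) \in \prod_{i=1}^d \Gr(s,K^{n_i}) \times V
\;\Big|\; T|_{U_1 \times \cdots \times U_d}=0\Bigr\}. \]
The product of Grassmannians has dimension $\sum_i s(n_i-s)$, and the
fibre of $Y$ over each of its points is a linear space of dimension $n_1
\cdots n_d - s^d$. By Proposition~\ref{prop:Block}, the image of $Y$ in
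$V$ contains $X_{\geq r}$. Hence
\[ \dim \overline{X_{\geq r}} \leq \dim Y = n_1 \cdots n_d - s^d +
\sum_{i=1}^d s(n_i-s). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $r$ be the generic border subrank and $s:=\lfloor r/d \rfloor$. As
$X_{\geq r}$ is dense, Theorem~\ref{thm:Formula} gives $s^d \leq dsn$.
So $s \leq (dn)^{1/(d-1)}$, and $r<ds+d \leq d\,(dn)^{1/(d-1)}+d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Compare}]
Let $r$ be the generic border subrank in $V$ and $s:=\lfloor r/d
\rfloor$. We have $r \geq Q$ because subrank never exceeds border
subrank. Since $r \leq ds+d-1$, it remains to show $s \leq Q$, and we
may assume $s \geq 1$. Then Theorem~\ref{thm:Formula} gives
\[ s^{d-1} \leq \sum_{i=1}^d (n_i-s) \leq n_1+\cdots+n_d-d. \]
Also $s \leq \min_i n_i$, so $s \leq Q$ by \eqref{eq:Q}.
\end{proof}

\section{Further questions}

\begin{enumerate}

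\item For $d=3$, the generic border subrank is at least $\lfloor
\sqrt{4n} \rfloor-3$ by \cite[Theorem 4]{BCDR24} and less than
$\sqrt{27n}+3$ by Theorem~\ref{thm:Main}. This narrows, but does not
answer, a question of \cite{BCDR24}: what are its exact asymptotics? By
Example~\ref{ex:Sharp}, one cannot improve the constant just by
enlarging the cube in Proposition~\ref{prop:Block}.

\item Does the bound on the generic symmetric border subrank in
\cite{BDNS26} have an equally short proof that includes small
characteristic, where a form is not determined by its polarisation?

\end{enumerate}

\end{document}
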